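# Deformed Fermi surfaces and the ground state of two-flavor color superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the competition between Fermi surface deformation and crystalline pairing in flavor asymmetric quark matter, in weak-coupling mean-field theory. We prove that every self-consistent quadrupole deformation, axial or triaxial, has a negative superfluid stiffness at any temperature, provided the normal state is Pomeranchuk stable. Higher multipoles change this conclusion. At zero temperature we optimize the deformation over all multipoles in closed form and obtain the sharp interaction threshold for it to beat all other homogeneous states. At any temperature $0<T<T_c$ and any mismatch, we prove that there are Pomeranchuk stable interactions for which the absolute minimum is a homogeneous superconductor with deformed Fermi surfaces. This minimum lies strictly below every crystalline condensate, of any lattice and amplitude.

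## I. Introduction

If the cores of compact stars contain two-flavor quark matter, the attraction between quarks is expected to pair $u$ and $d$ quarks of two colors into the 2SC phase. Charge neutrality and $\beta$ equilibrium separate the two Fermi surfaces and work against this pairing. Let $2\delta\mu$ be the separation and $\Delta_0$ the gap at $T=\delta\mu=0$. The BCS state loses to the normal state at $\delta\mu=\Delta_0/\sqrt2$. A plane-wave Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) condensate survives up to $0.754\,\Delta_0$ [1], and a number of more complicated lattices have been examined [2].

Müther and Sedrakian proposed another response to the mismatch, the phase with deformed Fermi surfaces (DFS), which breaks rotations but preserves translations [3]. They found numerically that a quadrupole deformation is favored over the 2SC state in the Nambu-Jona-Lasinio (NJL) model [4]. They left the true ground state open, noting preliminary evidence for a combination of the DFS and LOFF phases. Computations for nuclear matter [5] and weakly coupled atomic gases [6] placed the pure DFS phase below the plane-wave LOFF phase; see Ref. [7] for a review. These comparisons involve one multipole and one plane wave.

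Several related effects are known. Forward scattering can deform Fermi surfaces through a Pomeranchuk instability [8], and it affects uniform and modulated pairing [9]. Isotropic gapless superconductors have a negative stiffness at weak coupling, which signals LOFF pairing [10]. The stiffness has also been studied for a prescribed quadrupolar splitting in altermagnets [11]. Finally, an anisotropy of the gap [12] or of the $g$ factor [13] can confine the unpaired particles to parts of the Fermi surface.

This paper treats spontaneous deformations of arbitrary multipolarity together with arbitrary periodic condensates. The main result is a proof that the DFS phase can be the true mean-field ground state of an isotropic system whose normal state is undeformed. Both an additional interaction and multipoles with $l\ge4$ are necessary for this. In particular, the quadrupole state of Ref. [4] is never a minimum in the theory considered here.

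In Sec. II we set up the thermodynamic potential. Section III states and proves the three results on the phase diagram. Section IV discusses their scope.

## II. Thermodynamics of the DFS phase with a modulated gap

Consider massless quarks with the scalar diquark interaction and the condensate $\Delta\propto\langle\psi^TC\gamma_5\tau_2\lambda_2\psi\rangle$ of Ref. [4].

A standard concavity argument shows that this interaction alone cannot deform the Fermi surfaces. A homogeneous mean-field state is specified by its Nambu-Gor'kov density matrix $\Gamma(\mathbf p)$. The kinetic energy, the flavor densities and the condensate are rotationally invariant linear functionals of $\Gamma$. Averaging $\Gamma$ over rotations therefore changes neither the energy nor the densities. It raises the strictly concave entropy unless $\Gamma$ is already isotropic. At $T>0$, and at any coupling, an anisotropic state thus has a higher free energy than its own rotational average.

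An angle-dependent chemical potential must consequently be the self-energy of some further interaction. We add the rotationally invariant forward-scattering term

$$
H_F=-\frac1{4N\mathcal V}\sum_{l=2,4,\dots}f_l\sum_m\Big[\sum_{\mathbf p}Y_{lm}(\mathbf n)\,(\hat n_{d\mathbf p}-\hat n_{u\mathbf p})\Big]^2,\qquad f_l\ge0 .
\tag{1}
$$

Here $\mathbf n=\mathbf p/p$, $\mathcal V$ is the volume, $N=2\mu^2/\pi^2$, and the occupation numbers are summed over color and spin. From now on brackets denote the average over $\mathbf n$. The harmonics are real, with $\langle Y_{lm}^2\rangle=1$.

Decoupling Eq. (1) replaces the chemical potentials by

$$
\mu_{d/u}(\mathbf n)=\mu\pm h(\mathbf n),\qquad h=\delta\mu+\sum_{l=2,4,\dots}\phi_l(\mathbf n),
\tag{2}
$$

where $\phi_l$ is a harmonic of degree $l$. The parameter $\varepsilon_A$ of Ref. [4] corresponds to $\phi_2=\mu\varepsilon_A(n_z^2-1/3)$.

The decoupling costs $N\langle\phi_l^2\rangle/f_l$, while normal quarks of three colors gain $\frac32N\langle\phi_l^2\rangle$. The net cost in the normal state is $N\kappa_l\langle\phi_l^2\rangle$, where

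$$
\kappa_l=\frac1{f_l}-\frac32,\qquad -\frac{F_l^a}{2l+1}=\frac1{1+2\kappa_l/3},
\tag{3}
$$

and $F_l^a$ is the Landau parameter. The normal state is Pomeranchuk stable when all $\kappa_l>0$. An absent channel has $\kappa_l=\infty$ and $\phi_l=0$. Measuring the energy from an equally deformed normal state amounts to setting $\kappa_l=0$.

We work at weak coupling, where $\Delta$, $T$, $h$ and the wave numbers of the condensate are small compared with $\mu$. The quark determinant then factorizes over straight trajectories [14] and can be expressed through a Riccati equation [15]. Let $\Delta(\mathbf x)$ be smooth and periodic on any lattice. Write $\partial=\mathbf n\cdot\nabla$, and let an overline denote the spatial average. For $\operatorname{Re}z>0$ define

$$
\partial a=\Delta-2za-\Delta^*a^2,\qquad L_{\mathbf n}(z)=z+\overline{\Delta^*a}.
\tag{4}
$$

The flow of Eq. (4) maps the closed unit disk strictly into itself. There is therefore a unique solution with $|a|<1$ everywhere, and it is periodic in $\mathbf x$ and analytic in $z$. The function $L_{\mathbf n}$ is the logarithm of the trajectory determinant per unit length.

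Put $P=\overline{|\Delta|^2}$ and $\omega=\pi T,3\pi T,\dots$. The potential, in units of $N$ and relative to the undeformed normal state, is

$$
\mathcal E[\Delta,h]=P\ln\frac T{T_c}+4\pi T\sum_{\omega}\Big[\frac P{2\omega}+\omega-\operatorname{Re}\big\langle L_{\mathbf n}(\omega+ih(\mathbf n))\big\rangle\Big]+\sum_l\kappa_l\langle\phi_l^2\rangle .
\tag{5}
$$

Here $T_c$ is the critical temperature at $\delta\mu=0$. We minimize Eq. (5) over $\Delta$ and $\phi_l$ at fixed $\delta\mu$. A macroscopic mixture of phases cannot lie below this minimum.

For a constant gap, $L_{\mathbf n}=S(z)\equiv\sqrt{z^2+P}$, and Eq. (5) takes the form

$$
\mathcal E=\langle g(P,h)\rangle+\sum_l\kappa_l\langle\phi_l^2\rangle .
$$

At $T=0$, for real $\Delta>0$,

$$
g=\Delta^2\ln\frac{\Delta}{\Delta_0}-\frac{\Delta^2}2+h^2-\Delta^2(\sinh t\cosh t-t),
\tag{6}
$$

where $|h|=\Delta\cosh t$ if $|h|>\Delta$, and $t=0$ otherwise. At $T>0$, $g$ is the convolution of Eq. (6) in $h$ with $[4T\cosh^2(h/2T)]^{-1}$.

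Let $k=\frac12\partial g/\partial h$. Its derivative with respect to $h$ is

$$
k'(h)=2\pi T\sum_\omega\operatorname{Re}\frac P{S(\omega+ih)^3}
\;\xrightarrow{\,T\to0\,}\;1-\frac{|h|\,\Theta(|h|-\Delta)}{\sqrt{h^2-\Delta^2}} .
\tag{7}
$$

A plane wave $\Delta e^{2iq\,\mathbf e\cdot\mathbf x}$, with $|\mathbf e|=1$, shifts the argument of $g$ to $h+q\,\mathbf e\cdot\mathbf n$. The term linear in $q$ vanishes because $h$ is even. The coefficient of $q^2$ is the stiffness

$$
K(\mathbf e)=\big\langle k'(h)\,(\mathbf e\cdot\mathbf n)^2\big\rangle .
\tag{8}
$$

At $T=0$, $k'$ is singular but bounded above. If $|h|\ne\Delta$ almost everywhere, Fatou's lemma gives $\limsup_{q\to0}[\mathcal E(q)-\mathcal E(0)]/q^2\le K$. A negative $K$, including $K=-\infty$, therefore implies an instability there too.

## III. The phase diagram

The potential (5) has the following three properties.

**(i)** *Suppose only $l=2$ is present, with $\kappa_2\ge0$. At any $T\ge0$ and any $\delta\mu$, every homogeneous state with $\Delta\neq0$ and $\phi_2\ne0$ that is stationary in $\phi_2$ has $K(\mathbf e)<0$ along one of its principal axes.*

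**(ii)** *Let $T=0$. There is a sharp threshold $\kappa_c=0.296\ldots$ with the following meaning. If all $\kappa_l\ge\kappa_c$, no deformed state minimizes $\mathcal E$ among homogeneous states. If $\kappa_l=\kappa\in(0,\kappa_c)$ for all even $l\geq2$, the homogeneous minimum is deformed in the window (18), and its stiffness is positive throughout that window.*

**(iii)** *Fix $0<T<T_c$ and any interval $0<\delta\mu_1\le\delta\mu\le\delta\mu_2$. There are an even $l_*$ and a $\kappa_*>0$ with the following property. Suppose finitely many channels are present, all with $\kappa_l>0$, and $\kappa_l\le\kappa_*$ for $l=2,4,\dots,l_*$. Then, throughout the interval, $\mathcal E$ attains its minimum over all periodic gaps and all deformations. Every minimizer has a constant nonzero gap, a nonconstant $h(\mathbf n)$, and positive stiffness.*

### Instability of the quadrupole state

We first need the sign of $k'$. At $T=0$ it changes sign twice. The thermal kernel has the two-sided Laplace transform $\prod_{j\ge1}(1-T^2s^2/j^2)^{-1}$. It is thus a Pólya frequency function, and convolution with it cannot increase the number of sign changes [16]. Since $k'$ is even and $k'(0)>0$, at every temperature there is an $h_*$ such that, almost everywhere,

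$$
k'>0\quad(|h|<h_*),\qquad k'<0\quad(|h|>h_*).
\tag{9}
$$

In principal axes, $h=\sum_ia_in_i^2$, with $a_1\le a_2\le a_3$, $a_1<a_3$ and $\sum_ia_i=3\delta\mu$. Stationarity requires

$$
\big\langle[k(h)+\kappa_2h](n_i^2-n_j^2)\big\rangle=0 .
$$

Integrating by parts in the angle of rotation in the $ij$ plane, and using $\langle n_i^2n_j^2\rangle=1/15$ for $i\neq j$, gives

$$
(a_i-a_j)\big[\langle k'n_i^2n_j^2\rangle+\kappa_2/15\big]=0 .
$$

Let $K_i$ be the stiffness along axis $i$. We may assume that $K_1$ and $K_3$ are finite, since otherwise one of them is $-\infty$. Because $h-a_i=\sum_j(a_j-a_i)n_j^2$, we obtain for every real $t$ the sum rule

$$
\big\langle k'(h)(h-t)n_i^2\big\rangle=(a_i-t)K_i+\frac{\kappa_2}5(a_i-\delta\mu).
\tag{10}
$$

Next define $w_i(t)=\langle n_i^2\,\delta(h-t)\rangle$. We claim that $w_3/w_1$ increases strictly on $(a_1,a_3)$. For $t>a_2$ the level curves are

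$$
n_1=\sqrt{\frac{a_3-t}{a_3-a_1}}\cos\psi,\qquad n_2=\sqrt{\frac{a_3-t}{a_3-a_2}}\sin\psi ,
$$

and the element of solid angle is a constant times $dt\,d\psi/|n_3|$. Hence

$$
w_3\propto\int|n_3|\,d\psi,\qquad w_1\propto\int \frac{n_1^2}{|n_3|}\,d\psi .
$$

At fixed $\psi$, $|n_3|$ grows with $t$ and $n_1^2$ falls, so $w_3/w_1$ increases. Exchanging axes 1 and 3 gives the same conclusion for $t<a_2$. The two ranges are correctly ordered, because

$$
(a_3-a_2)w_3-(a_2-a_1)w_1=\langle(h-a_2)\,\delta(h-t)\rangle
$$

has the sign of $t-a_2$. This proves the claim.

Let $t_\pm$ be the points of $[a_1,a_3]$ nearest to $\pm h_*$. Put $R=w_3/(w_1+w_3)$ and $c=R(t_+)\in[0,1]$, taking a one-sided limit where needed. By Eq. (9) and the monotonicity of $R$,

$$
I\equiv\int_{a_1}^{a_3}k'(t)\,(t-t_-)\,[R(t)-c]\,(w_1+w_3)\,dt<0 .
$$

On the other hand, $I=\langle k'(h)(h-t_-)[(1-c)n_3^2-cn_1^2]\rangle$. The sum rule (10) gives

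$$
I=(1-c)(a_3-t_-)K_3+c\,(t_--a_1)K_1+\frac{\kappa_2}5\big[(1-c)(a_3-\delta\mu)+c\,(\delta\mu-a_1)\big].
\tag{11}
$$

The last term and the coefficients of $K_1$ and $K_3$ are nonnegative. Therefore $K_1<0$ or $K_3<0$, which proves (i).

The proof uses neither the gap equation nor the condition that fixes $\delta\mu$. It therefore also covers solutions obtained at fixed flavor densities.

### The optimal deformation at zero temperature

Take $\kappa_l=\kappa>0$ for all even $l\ge2$, and $\delta\mu>0$. Define $\lambda$ and $\theta>0$ by

$$
\lambda\equiv\frac1{1+\kappa}=\frac{\sinh\theta\cosh\theta-\theta}{\sinh^2\theta}.
\tag{12}
$$

The right side increases from 0 to 1, with derivative $2(\theta\cosh\theta-\sinh\theta)/\sinh^3\theta$, so $\theta$ is unique.

At fixed $\Delta$ we must minimize $\langle g+\kappa h^2\rangle$ subject to $\langle h\rangle=\delta\mu$. The minimum is the convex envelope of $g+\kappa h^2$ evaluated at $\delta\mu$. We show that for $h>0$ this envelope has a single straight segment, with endpoints

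$$
h_1=\frac{\Delta\,\theta}{\sinh\theta},\qquad h_2=\Delta\cosh\theta=h_1+\lambda\Delta\sinh\theta .
\tag{13}
$$

Subtracting the tangent at $h_1$ from $g+\kappa h^2$ leaves

$$
U(h)=(h-h_1)^2/\lambda-\Delta^2(\sinh t\cosh t-t).
$$

By Eq. (12), $U$ and $U'$ vanish at both $h_1$ and $h_2$. For $|h|\le\Delta$, $U$ is a nonnegative parabola. For $h>\Delta$,

$$
\frac{\lambda U'}{2\Delta}=\cosh t-\lambda\sinh t-\frac{\theta}{\sinh\theta},
$$

which is strictly convex in $t$ and positive at $t=0$. Since $U(h_2)<U(\Delta)$, the point $h_2$ is the second of its two zeros. Thus $U\ge0$, and $U$ is strictly convex beyond $h_2$. This establishes the envelope.

For $h_1<\delta\mu<h_2$, the optimal $h$ therefore equals $h_2$ on a fraction $\epsilon=(\delta\mu-h_1)/(h_2-h_1)$ of the sphere and $h_1$ elsewhere. Outside this range it is isotropic. The excess quarks collect in gapless patches, and the rest of the Fermi surface stays gapped. Any inversion symmetric set of the right area can serve as the patches, for example two polar caps. The energy is

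$$
\mathcal E(\Delta)=\Delta^2\ln\frac\Delta{\Delta_0}-\frac{\Delta^2}2+\delta\mu^2-\frac1\lambda\Big(\delta\mu-\frac{\Delta\theta}{\sinh\theta}\Big)^2 .
\tag{14}
$$

It remains to minimize over $\Delta$. With $x=\delta\mu/\Delta$, Eqs. (6) and (14) give

$$
\frac{d\mathcal E}{d\Delta}=2\Delta\ln\frac{\delta\mu}{\Delta_0\,xe^{-y(x)}},\qquad
y=\begin{cases}0,&\delta\mu\le h_1,\\ \epsilon\theta,&h_1\le\delta\mu\le h_2,\\ \operatorname{arccosh}x,&\delta\mu\ge h_2.\end{cases}
\tag{15}
$$

The function $xe^{-y}$ increases in the first range, is strictly log-concave in the second, and decreases in the third. It has a single maximum. As $\Delta$ grows from zero, $d\mathcal E/d\Delta$ therefore has at most the sign sequence $+,-,+$.

It follows that there is at most one local minimum with $\Delta>0$, and it does not lie in the third range. Moreover, any stationary point with $\mathcal E<0$ is the absolute homogeneous minimum.

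In the first range the stationary point is the BCS state $\Delta=\Delta_0$. In the second it is

$$
\Delta=\Delta_0e^{-\epsilon\theta},\qquad \delta\mu=\Delta_0e^{-\epsilon\theta}\Big(\frac\theta{\sinh\theta}+\epsilon\lambda\sinh\theta\Big).
\tag{16}
$$

Substitution in Eq. (14) yields

$$
\frac{\mathcal E}{\Delta^2}=(1-\epsilon)(A\epsilon-C)+\frac\epsilon2e^{-2\theta},
\tag{17}
$$

$$
A=\lambda\Big(\theta-\frac12+\frac12e^{-2\theta}\Big)>0,\qquad C=\frac12-\frac{\theta^2}{\sinh^2\theta}.
$$

If $C\le0$, Eq. (17) is positive for $0<\epsilon\le1$, and the normal state is lower. If $C>0$, it is negative exactly below its unique root $\epsilon_c\in(0,1)$. The homogeneous minimum is then deformed for

$$
\frac\theta{\sinh\theta}<\frac{\delta\mu}{\Delta_0}<e^{-\epsilon_c\theta}\Big(\frac\theta{\sinh\theta}+\epsilon_c\lambda\sinh\theta\Big).
\tag{18}
$$

The threshold $C=0$ is $\sinh\theta_c=\sqrt2\,\theta_c$. This gives $\theta_c=1.491$, $\lambda_c=0.771$ and $\kappa_c=0.296$, or $F_l^a=-0.835\,(2l+1)$. Raising any $\kappa_l$ above $\kappa_c$ leaves the isotropic minima unchanged and lowers no other state. This proves the first part of (ii).

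For the stiffness, Eq. (7) gives $k'=1-\coth\theta$ on the patches and $k'=1$ elsewhere. Hence $K\ge\frac13-\epsilon\coth\theta$. By Eq. (17),

$$
\epsilon_c<\frac CA<\frac C{\lambda(\theta-1/2)} .
$$

Both $C$ and the last denominator increase with $\theta$. On the intervals $[\theta_c,2]$, $[2,2.5]$ and $[2.5,\infty)$, their ratio is at most $0.196/0.764$, $0.330/1.327$ and $0.5/1.89$, respectively. Thus $\epsilon_c<0.27$. Since $\coth\theta<1.11$, we find $K>0$, which completes (ii).

The table evaluates Eq. (18) for three couplings. As $\kappa\to0$, $\epsilon_c\simeq1/(2\theta)$, and the window expands to cover all $\delta\mu>0$.

| $\theta$ | $-F_l^a/(2l+1)$ | $\epsilon_c$ | window in $\delta\mu/\Delta_0$ |
|---|---|---|---|
| 2 | 0.920 | 0.145 | 0.55 – 0.76 |
| 3 | 0.983 | 0.168 | 0.30 – 1.17 |
| 4 | 0.997 | 0.137 | 0.15 – 2.24 |

### Comparison with all crystals

A modulation of the gap can gain energy on trajectories with a large mismatch, but it costs energy on those with a small one. To prove (iii) we compare the gain with the cost, without expanding in the amplitude or in gradients.

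Let $T>0$, and write

$$
E=\sqrt{\omega^2+P},\qquad \nu=\sqrt{1+P/\pi^2T^2},\qquad \|X\|^2=\overline{|X|^2}.
$$

Then $E\le\nu\omega$ at every Matsubara frequency.

*Step 1: dependence on the direction.* For $\operatorname{Re}z=\omega$, Eq. (4) implies

$$
\partial\ln(1-|a|^2)=\frac{4\omega|a|^2}{1-|a|^2}-2\operatorname{Re}(\Delta^*a).
$$

Averaging shows that $\operatorname{Re}L_{\mathbf n}(z)\ge\omega$.

Now set $z=\omega$ and $\ell=\operatorname{Re}L_{\mathbf n}(\omega)$, and introduce

$$
\mathbf B=(\operatorname{Re}\Delta,\operatorname{Im}\Delta,\omega),\qquad
\mathbf s=\frac{(2\operatorname{Re}a,\,2\operatorname{Im}a,\,1-|a|^2)}{1+|a|^2}.
$$

The vector $\mathbf s$ has unit length and $s_3>0$. With $\mathbf B_\perp=\mathbf B-(\mathbf B\cdot\mathbf s)\mathbf s$, Eq. (4) gives

$$
\partial\mathbf s=2\mathbf B_\perp,\qquad
\mathbf B\cdot\mathbf s=\omega+\operatorname{Re}(\Delta^*a)+\tfrac12\partial\ln(1+|a|^2).
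$$

Thus $\ell=\overline{\mathbf B\cdot\mathbf s}$. Writing $\mathbf r=\mathbf B-\ell\mathbf s$, we have

$$
D_{\mathbf n}\equiv E^2-\ell^2=\|\mathbf r\|^2=\min_{c\in\mathbb R}\|\mathbf B-c\,\mathbf s\|^2\ge\|\mathbf B_\perp\|^2 .
\tag{19}
$$

We compare $D_{\mathbf n}$ with two explicit measures of inhomogeneity. In terms of the Fourier coefficients $\Delta_{\mathbf q}$, they are

$$
V=\big\||\mathbf B|-\overline{|\mathbf B|}\big\|^2,\qquad
G_{\mathbf n}=\sum_{\mathbf q}|\Delta_{\mathbf q}|^2\chi(\mathbf n\cdot\mathbf q),\qquad
\chi(y)=\frac{y^2}{y^2+4\omega^2}.
$$

Pointwise, $\big||\mathbf B|-\ell\big|\le|\mathbf r|$. Also, $\sqrt{G_{\mathbf n}}$ is a seminorm of $\mathbf B$, and this seminorm is bounded by both $\|\cdot\|$ and $\|\partial\,\cdot\|/2\omega$. Applied to $\mathbf B=\mathbf r+\ell\mathbf s$, it gives $\sqrt{G_{\mathbf n}}\le(1+\ell/\omega)\sqrt{D_{\mathbf n}}$. Therefore

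$$
V\le D_{\mathbf n},\qquad G_{\mathbf n}\le4\nu^2D_{\mathbf n}.
\tag{20}
$$

For the converse bound, obtain $\tilde{\mathbf B}$ from $\mathbf B$ by multiplying its Fourier coefficients by $1-\chi(\mathbf n\cdot\mathbf q)$. Then

$$
\|\mathbf B-\tilde{\mathbf B}\|^2\le G_{\mathbf n},\qquad
\|\partial\tilde{\mathbf B}\|^2\le4\omega^2G_{\mathbf n},\qquad
\overline{\mathbf B\cdot\partial\tilde{\mathbf B}}=0 .
$$

Integration by parts, with $\mathbf s=(\mathbf B-\mathbf r)/\ell$, gives $2\,\overline{\tilde{\mathbf B}\cdot\mathbf B_\perp}=\overline{\mathbf r\cdot\partial\tilde{\mathbf B}}/\ell$. Since $\ell\ge\omega$,

$$
\|\mathbf B_\perp\|^2=\overline{(\mathbf B-\tilde{\mathbf B})\cdot\mathbf B_\perp}+\frac{\overline{\mathbf r\cdot\partial\tilde{\mathbf B}}}{2\ell}\le2\sqrt{G_{\mathbf n}D_{\mathbf n}} .
\tag{21}
$$

For $c=\overline{|\mathbf B|}\le\nu\omega$ we also have, pointwise,

$$
|\mathbf B-c\,\mathbf s|\le\big||\mathbf B|-c\big|+2\nu|\mathbf B_\perp| .
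$$

Where $\mathbf B\cdot\mathbf s\ge0$, this follows from $|\mathbf B|-\mathbf B\cdot\mathbf s\le|\mathbf B_\perp|$. Where $\mathbf B\cdot\mathbf s<0$, the third component of $\mathbf B_\perp$ exceeds $\omega$, so the right side is at least $|\mathbf B|+c$.

Equations (19) and (21) now give $D_{\mathbf n}\le2V+16\nu^2\sqrt{G_{\mathbf n}D_{\mathbf n}}$, and hence $D_{\mathbf n}\le4V+256\nu^4G_{\mathbf n}$. Finally,

$$
(\mathbf n\cdot\hat{\mathbf q})^2\chi(q)\le\chi(\mathbf n\cdot\mathbf q)\le\chi(q)
$$

implies $G_{\mathbf n}\le3\langle G\rangle$. Combining these bounds with Eq. (20), we find

$$
D_{\mathbf n}\le3076\,\nu^6\langle D\rangle .
\tag{22}
$$

Thus no crystal can concentrate $D_{\mathbf n}$ in a small solid angle.

*Step 2: dependence on the mismatch.* We use a half-plane property familiar for the Floquet exponent of Schrödinger operators [17], and derive the form needed here.

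The function $b=[a_{-\mathbf n}(z^*)]^*$ obeys $-\partial b=\Delta^*-2zb-\Delta b^2$. With $\dot a=da/dz$, direct differentiation gives

$$
\partial\ln(1+ab)=\Delta b-\Delta^*a,\qquad
\partial\frac{\dot a\,b}{1+ab}=-\Delta^*\dot a-\frac{2ab}{1+ab}.
$$

Averaging these identities, and using $|ab|<1$, we obtain

$$
L_{-\mathbf n}(z^*)=L_{\mathbf n}(z)^*,\qquad
\operatorname{Re}\frac{dL_{\mathbf n}}{dz}=\operatorname{Re}\overline{\Big(\frac{1-ab}{1+ab}\Big)}>0 .
$$

Consequently $M=(L_{\mathbf n}+L_{-\mathbf n})/2$ equals $\ell$ on the positive real axis and maps the first quadrant into itself.

As a function of $u=z^2$, $M^2$ then maps the upper half plane into itself. Since $|M-z|\le\sqrt P$, we have $M^2/u\to1$ at infinity. The Nevanlinna representation therefore gives $\operatorname{Im}M^2\ge\operatorname{Im}u$ there. It follows that both

$$
S^2-M^2\qquad\text{and}\qquad(S+M)^{-1}
$$

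are analytic in $u$ off the negative axis, nonnegative for $u>0$, and have nonpositive imaginary part for $\operatorname{Im}u>0$.

Any function $F$ with these properties is a Stieltjes function [18]:

$$
F(u)=F_\infty+\int_{[0,\infty)}\frac{d\sigma(t)}{u+t},\qquad F_\infty\ge0,\quad\sigma\ge0 .
$$

For $z=\omega+ih$, $F(z^2)$ is thus $F(\omega^2)$ times a weighted average of the numbers

$$
\zeta_t=\frac{\omega^2+t}{z^2+t},\qquad 0\le t\le\infty .
$$

If $|h|\le T/4$, then $|z^2-\omega^2|\le\omega^2/6$, so $|\zeta_t-1|\le1/5$. The function $S-M$ is the product of our two Stieltjes functions. It therefore differs from its value at $h=0$ by a relative amount of at most $11/25<1/2$. That value is $D_{\mathbf n}/(E+\ell)\ge D_{\mathbf n}/2\nu\omega$. Hence

$$
\operatorname{Re}(S-M)\ge\frac{D_{\mathbf n}}{4\nu\omega}\qquad(|h|\le T/4).
\tag{23}
$$

For arbitrary $h$, the inequality $|z^2+t|\ge(|z|^2+t)\,\omega/|z|$ gives $|\zeta_t|\le|z|/\omega$. Since $S$ and $M$ lie in the same quadrant, $|S+M|\ge|S|$. Furthermore,

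$$
|S|^2=|z+i\sqrt P|\,|z-i\sqrt P|\ge|z|^2/2\nu ,
$$

because one factor is at least $|z|$ and the other is at least $|z|/(1+\sqrt P/\omega)$. Hence

$$
|S-M|\le\frac{\sqrt{2\nu}\,D_{\mathbf n}}\omega\le\frac{2\nu D_{\mathbf n}}\omega\qquad(\text{all }h).
\tag{24}
$$

*Step 3: removal of the modulation.* Let $\epsilon$ now denote the fraction of directions with $|h(\mathbf n)|>T/4$. Since $h$ is even, $L_{\mathbf n}$ may be replaced by $M$ in Eq. (5). Equations (22)–(24) yield

$$
\begin{aligned}
\mathcal E[\Delta,h]-\mathcal E[\sqrt P,h]&=4\pi T\sum_\omega\langle\operatorname{Re}(S-M)\rangle\\
&\ge\big[1-3076\,\nu^6(1+8\nu^2)\,\epsilon\big]\,\frac{\pi T}\nu\sum_\omega\frac{\langle D\rangle}\omega .
\end{aligned}
\tag{25}
$$

By Eq. (20), $\langle D\rangle>0$ unless $\Delta$ is constant. So whenever

$$
\epsilon\le(3\times10^4\,\nu^8)^{-1},
\tag{26}
$$

replacing a nonconstant gap by its root mean square strictly lowers the potential. This holds however large $h$ is in the exceptional directions.

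*Step 4: all low-lying states satisfy Eq. (26).* Multiplying $a$ and $\Delta$ by $e^{2ih\,\mathbf n\cdot\mathbf x}$ removes $h$ from $z$ in Eq. (4). Scalar products remain periodic, so Eqs. (19) and (20) apply with $\mathbf n\cdot\mathbf q$ shifted by $2h$. They give

$$
E-\operatorname{Re}L_{\mathbf n}(\omega+ih)\ge\frac1{8\nu^2E}\sum_{\mathbf q}|\Delta_{\mathbf q}|^2\chi(2h+\mathbf n\cdot\mathbf q).
$$

Average this over $\pm\mathbf n$ and use $\chi(2h+y)+\chi(2h-y)\ge\chi(2h)$. Keeping the positive right side only for $\omega=\pi T$, we find for every state

$$
\mathcal E\ge g(P,0)+\frac P{4\nu^3}\Big\langle\frac{h^2}{h^2+\pi^2T^2}\Big\rangle .
\tag{27}
$$

For $T<T_c$, the function $g(P,0)$ vanishes at $P=0$, tends to infinity with $P$, and has a minimum $\mathcal E_0<0$ at some $P_0$. Consider the states with $\mathcal E<\mathcal E_0+\eta$, where $0<\eta<|\mathcal E_0|/2$. By Eq. (27), their $P$ lies in a compact subinterval of $(0,\infty)$ fixed by $T$, and

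$$
\Big\langle\frac{h^2}{h^2+\pi^2T^2}\Big\rangle\le C_T\,\eta ,
$$

with $C_T$ independent of the state and of the $\kappa_l$. Thus $h\to0$ in measure, uniformly over these states, as $\eta\to0$. We can fix $\eta$ so small that all of them have three properties:

- They satisfy Eq. (26).
- Their $h$ is not constant, because $\langle h\rangle\ge\delta\mu_1$.
- The expression (8) is positive, because $k'$ is bounded and continuous at $T>0$, with $k'(0)>0$.

*Step 5: such states exist.* Take the trial state

$$
\Delta=\sqrt{P_0},\qquad h=\delta\mu\,(l_*+1)\,n_z^{l_*}.
$$

It has the required mean and contains only even multipoles up to $l_*$. The function $g(P_0,h)$ is smooth and grows logarithmically, so $g(P_0,h)\le\mathcal E_0+C_T'|h|^{1/2}$ for some constant $C_T'$. Therefore

$$
\mathcal E\le\mathcal E_0+C_T'\frac{\sqrt{\delta\mu_2(l_*+1)}}{l_*/2+1}+\kappa_*\,\delta\mu_2^2\,(l_*+1).
\tag{28}
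$$

Choose $l_*$ so that the second term is below $\eta/2$. Then choose $\kappa_*$ so that the third term is also below $\eta/2$.

On homogeneous states, $\mathcal E$ is a continuous function of finitely many variables that tends to infinity with them. It attains a minimum, which lies below $\mathcal E_0+\eta$ by Eq. (28). A state with nonconstant $\Delta$ either has $\mathcal E\ge\mathcal E_0+\eta$ or lies strictly above a homogeneous state by Eq. (25). The homogeneous minimum is therefore the absolute one. Step 4 shows that it is superconducting, anisotropic and of positive stiffness. This proves (iii).

## IV. Concluding remarks

The competition between the DFS and crystalline phases depends on the multipole content of the deformation. A self-consistent quadrupole state can always lower its energy by giving the pairs a momentum. At weak coupling this confirms the preference for a combined state anticipated in Ref. [4], and excludes a pure quadrupole minimum of the kind reported in Refs. [5, 6]. Higher multipoles can confine the unpaired quarks to a small solid angle. The remaining directions then hold the condensate uniform, and rotational symmetry is broken while translational symmetry survives.

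These are statements about the mean-field functional (5), with a spatially uniform deformation and a fixed color orientation of the condensate. Gluon condensates and corrections of order $\Delta/\mu$ are not included. Crystals are excluded only for $T>0$ and sufficiently near the Pomeranchuk threshold, and the constants in that proof are far from optimal. The zero-temperature window (18) is exact among homogeneous states and their mixtures, but crystals may occupy part of it.

For compact stars the results provide a necessary condition. Within this theory, a homogeneous DFS ground state at $T=0$ requires $F_l^a/(2l+1)$ below $-0.835$ in some even channel, together with attraction in at least one channel with $l\ge4$. We have not shown that quark matter meets this condition. The same functional describes two-component Fermi gases and Pauli-limited metals, where there is no unpaired color and Eq. (3) is replaced by $-F_l^a/(2l+1)=1/(1+\kappa_l)$. The corresponding threshold is $-0.771$.
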